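\documentclass{article}
\usepackage{a4,amsmath,amssymb}
\title{Exact equilibration of linearly coupled scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Several free massive scalar fields, prepared at different temperatures, are coupled through a time-dependent mass matrix. We ask when their Green functions become exactly thermal at late times. There is a sharp threshold $T_*$, no lower than the highest initial temperature. No coupling history leads to equilibrium below $T_*$, and every temperature above it is reached exactly, at all momenta, by some positive mass matrix. Non-linear interactions are therefore not needed. We also show that a history which leads to equilibrium must be analytic in time, so it can neither begin nor end at a finite time. The same construction produces a large class of non-thermal distributions.
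\end{abstract}

\section{Introduction}

Two bodies in contact are expected to reach a common temperature. Burgess, Carrington and Kunstatter \cite{BCK} tested this expectation on two free scalar fields joined suddenly by a mass mixing. They found that the normal modes keep constant distributions, and concluded that conventional equilibration would require higher order interactions. Later work on quenches describes the final state as a generalized Gibbs ensemble, with a temperature that depends on momentum \cite{SCC,Banerjee}, and measures its distance from equilibrium \cite{Senese}. Exactly thermal limits are known for specially prepared initial states \cite{CC,MPS}.

Is the failure to equilibrate due to the linearity of the coupling, or to the way it is switched on? The time evolution of each mode is a one-dimensional scattering problem. For a single field, inverse scattering relates the particle spectrum to the history of the mass \cite{Moncrief,MPS,SF}. Two reservoirs raise a further difficulty. The initial quanta are redistributed by a transmission matrix, which cannot be prescribed independently of the reflection matrix that creates new quanta. Moreover the channels have different thresholds \cite{BSL}, which change between past and future \cite{KK}. Each momentum cannot be treated separately, since one matrix function of time acts on all of them.

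Our goal is to decide the question for any number of fields and for arbitrary histories of the mass matrix. We obtain three results.
\begin{enumerate}
\item Equilibrium is impossible below an explicit temperature $T_*$.
\item Equilibrium at any temperature is impossible unless the mass matrix is analytic in time.
\item Equilibrium is reached exactly at every $T>T_*$, for a suitable positive mass matrix.
\end{enumerate}
The third is the main result, and to our knowledge it has no precedent for mixing fields. The inequality behind the first is known for finitely many modes \cite{Eisert,BJ}; what is new is that it is sharp for a field driven locally. For the second, Schmidt and Floerchinger \cite{SF} note that a single field with a compactly supported potential cannot have an exponentially decaying spectrum. We prove analyticity itself, for any number of fields.

We work in $n\ge1$ spatial dimensions, with $(d{\bf k})=d^n{\bf k}/(2\pi)^n$, $\lambda={\bf k}^2$ and $\overline t=(t+t')/2$. As in \cite{BCK}, a caret marks a quantity of the uncoupled system. A star denotes complex conjugation of matrix entries, and Re and Im are also taken entry by entry.

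\section{The model}

Consider $N\ge2$ real scalar fields obeying $(\partial_t^2-\nabla^2+M(t))\Phi=0$, where $M(t)$ is real and symmetric. A complex field is two copies of a real one. In the past the mass matrix is $\hat M$, with eigenvalues $\hat m_a^2>0$. In the future it is $M_\infty\ne\hat M$, and we choose the basis so that
\[
M_\infty={\rm diag}(m_1^2,\dots,m_N^2),\qquad 0<m_1<\dots<m_N .
\]
The final masses are automatically distinct for two fields with non-zero mixing. Let $M_{\rm step}$ equal $\hat M$ for $t<0$ and $M_\infty$ for $t>0$. A \emph{protocol} is any $M(t)$ for which $M-M_{\rm step}$ is integrable.

Initially field $a$ is thermal at temperature $\hat T_a$, with distribution
\[
\hat f_a=\big(e^{\hat\omega_a/\hat T_a}-1\big)^{-1},\qquad \hat\omega_a=(\lambda+\hat m_a^2)^{1/2}.
\]
We write $\hat f$ for the real symmetric matrix with eigenvalues $\hat f_a$ along the original fields. It commutes with $\hat M$.

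The modes satisfy
\begin{equation}
\ddot u+(\lambda+M(t))u=0. \label{mode}
\end{equation}
Put $\Omega=(\lambda+M_\infty)^{1/2}={\rm diag}(\omega_a)$ and $E=(2\Omega)^{-1/2}e^{-i\Omega t}$, and define $\hat\Omega$ and $\hat E$ in the same way from $\hat M$. Let $U$ and $F$ be the matrix solutions with $U\sim\hat E$ as $t\to-\infty$ and $F\sim E$ as $t\to+\infty$. The Bogoliubov matrices and the reflection matrix are defined by
\[
U=F\alpha+F^*\beta,\qquad \rho=\beta\alpha^{-1},\qquad \psi:=U\alpha^{-1}=F+F^*\rho .
\]
The Wronskian $W(u,v)=u^T\dot v-\dot u^Tv$ is conserved, with $W(F,F)=0$ and $W(F,F^*)=i$. This gives
\begin{equation}
\alpha^\dagger\alpha-\beta^\dagger\beta=1,\qquad \rho=\rho^T,\qquad 1-\rho^\dagger\rho=(\alpha\alpha^\dagger)^{-1}. \label{ccr}
\end{equation}
In particular $\alpha\alpha^\dagger\ge1$ and $|\rho|\le|\beta|$.

The Wightman function is
\[
G(x,x')=\int(d{\bf k})\,e^{i{\bf k}\cdot({\bf x}-{\bf x}')}\Big[U(t)(1+\hat f)U(t')^\dagger+U(t)^*\hat f\,U(t')^T\Big].
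\]
Smear it with test functions and let $\overline t\to\infty$. Then $U$ may be replaced by $E\alpha+E^*\beta$, and each term carries a phase $e^{i(\pm\omega_a\pm\omega_b)\overline t}$. Apart from $\omega_a-\omega_a$, these frequencies are strictly monotonic in $|{\bf k}|$, so the Riemann--Lebesgue lemma removes the corresponding terms. What remains is the stationary Wightman function of $M_\infty$ with distributions
\begin{equation}
f_a=\big(\alpha\hat f\alpha^\dagger+\beta(1+\hat f)\beta^\dagger\big)_{aa}. \label{fout}
\end{equation}
The state is Gaussian, so all higher correlation functions converge as well. The protocol \emph{equilibrates at temperature $T$} if
\[
f_a=f^{(T)}_a:=\big(e^{\omega_a/T}-1\big)^{-1}\qquad\text{for all $a$ and all $\lambda\ge0$.}
\]
The limit is then the thermal state of the coupled theory.

The sudden coupling of \cite{BCK} is $M=M_{\rm step}$. Matching at $t=0$ gives
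\[
\beta=\tfrac12\big(\Omega^{1/2}\hat\Omega^{-1/2}-\Omega^{-1/2}\hat\Omega^{1/2}\big)=\frac{M_\infty-\hat M}{4\lambda}+O(\lambda^{-2}),
\]
so the final distribution has a power-law tail and is not thermal.

\section{Constraints at $\overline t=\infty$}

We first bound the final temperature. Let $s_j(f)$ be the sum of the $j$ smallest components of $f$, and let $\Pi$ project on those $j$ coordinates. From (\ref{fout}),
\[
s_j(f)\ge{\rm tr}\big(\hat f\,\alpha^\dagger\Pi\alpha\big).
\]
The non-zero eigenvalues of $\alpha^\dagger\Pi\alpha$ are those of $\Pi\alpha\alpha^\dagger\Pi$. There are $j$ of them and each is at least 1. Hence $\alpha^\dagger\Pi\alpha$ dominates a projector of rank $j$, and the variational principle for sums of eigenvalues gives
\begin{equation}
s_j(f)\ge s_j(\hat f),\qquad j=1,\dots,N,\quad\lambda\ge0. \label{major}
\end{equation}
This is the weak majorization familiar from symplectic eigenvalues \cite{Eisert,BJ}. It suggests the definition
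\begin{equation}
T_*=\inf\big\{T>0:\ s_j(f^{(T)})\ge s_j(\hat f)\ \text{for all $j$ and all $\lambda\ge0$}\big\}. \label{Tstar}
\end{equation}

\medskip\noindent{\bf Result 1.} \emph{Every protocol obeys (\ref{major}). In particular, none equilibrates at $T<T_*$.}\medskip

Taking $j=N$ and $\lambda\to\infty$ shows that $T_*\ge\max_a\hat T_a$. On the other hand, $f_b^{(T)}\ge\hat f_a$ for all $\lambda$ once $T\ge\hat T_a\max(1,m_b/\hat m_a)$, so $T_*$ is finite. For the two fields of \cite{BCK}, label the hot and cold reservoirs by $h$ and $c$. The mixing pushes the eigenvalues apart, so $m_1\le\hat m_h$ and $m_2\ge\hat m_c$. Pairing the hot field with the lighter mode gives
\begin{equation}
\hat T_h\le T_*\le\max\big(\hat T_h,\ \hat T_c\,m_2/\hat m_c\big). \label{two}
\end{equation}

We next show that an exponential tail restricts the protocol itself. Suppose that $\sum_af_a\le C_0^2e^{-2c\sqrt\lambda}$ for some $c>0$, as holds in equilibrium. By (\ref{fout}), $|\rho|\le C_0e^{-c\sqrt\lambda}$. We derive a matrix version of the trace formula of Deift and Trubowitz \cite{DT}, and use it as Trubowitz did for periodic potentials \cite{Tru}.

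Let $\Gamma(t,s;z)$ be the kernel of $(-\partial_t^2-M-z)^{-1}$, for large $|z|$ off the positive axis. Choose all square roots in the upper half plane, and put $\Omega_t=(z+M_{\rm step}(t))^{1/2}$. For the step protocol,
\[
\Gamma_{\rm step}=\Theta(ts)\,\frac i2\,\Omega_t^{-1}\Big(e^{i\Omega_t|t-s|}-e^{i\Omega_t(|t|+|s|)}\Big)+i\,e^{i\Omega_t|t|}(\Omega+\hat\Omega)^{-1}e^{i\Omega_s|s|},
\]
where $\Omega$ and $\hat\Omega$ are evaluated at $z$. This kernel is $O(|z|^{-1/2})$ up to the cut. For $t\ne s$, a derivative in $t$ or in $s$ costs a factor $|z|^{1/2}$. The Born series in $M-M_{\rm step}$ therefore converges uniformly for
\[
|z|\ge\Lambda:=C\big(1+\|M-M_{\rm step}\|_1\big)^2 .
\]
It gives the same bounds for $\Gamma$, $\partial_t\Gamma$, $\partial_s\Gamma$ and $\partial_t\partial_s\Gamma$, with continuous boundary values on the cut.

On the upper side of the cut, $\Gamma$ behaves in $t$ like $F^*$ in the future and like $U$ in the past. Thus $\Gamma(t,s;\lambda+i0)=iF^*(t)\psi(s)^T$ for $t\ge s$. Define
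\[
P(t,z)=-2i\sqrt z\,\Gamma(t,t;z).
\]
This function is bounded and satisfies $P(t,z^*)=P(t,z)^*$. The matrix $FF^\dagger$ is real, because the fields commute at equal times, so
\begin{equation}
{\rm Im}\,P(t,\lambda+i0)=2\sqrt\lambda\;{\rm Im}\big(F^*\rho F^\dagger\big). \label{jump}
\end{equation}

For $z=-\sigma^2$, expand $\Gamma$ in powers of $M$ about the kernel $e^{-\sigma|t-s|}/2\sigma$. Since $M$ is the sum of a bounded and an integrable function, $\epsilon_\sigma:=\sup_t\int e^{-\sigma|t-s|}|M(s)|\,ds$ tends to zero as $\sigma\to\infty$. Hence, for almost every $t$,
\[
P=1+\frac1{2\sigma}\int e^{-2\sigma|t-s|}M(s)\,ds+O\Big(\frac{\epsilon_\sigma^2}{\sigma^2}\Big)=1+\frac{M(t)}{2\sigma^2}+o(\sigma^{-2}).
\]
Apply Cauchy's formula, with one subtraction, in the slit region $|z|>\Lambda$. The jump (\ref{jump}) decays exponentially, so we may compare the coefficients of $1/z$ along the negative axis. We obtain
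\begin{equation}
M(t)=\frac i\pi\oint_{|z|=\Lambda}P(t,z)\,dz+\frac4\pi\int_\Lambda^\infty\sqrt\lambda\;{\rm Im}\big(F^*\rho F^\dagger\big)\,d\lambda . \label{trace}
\end{equation}
For $\lambda\ge\Lambda$, Gronwall's inequality gives $|F|\le C\lambda^{-1/4}$ and $|\dot F|\le C\lambda^{1/4}$. So $M$ has a bounded, differentiable representative, with
\begin{equation}
\sup_t|\dot M|\le C\big(1+\|M-M_{\rm step}\|_1\big)^3. \label{Mdot}
\end{equation}
Here $C$ depends only on the masses, $C_0$ and $c$.

Now fix $t_0$. Let $Y(t,z)$ be the $N\times2N$ solution of (\ref{mode}), at $\lambda=z$, whose data $(Y,\dot Y/\sqrt z)$ at $t_0$ form the unit matrix. For $t\ge s$ the kernel $\Gamma$ solves the mode equation in both variables. Both integrands in (\ref{trace}) are therefore bilinear in $Y$:
\begin{equation}
M(t)=\int Y(t,z)\,d\nu(z)\,Y(t,z)^T,\qquad \int e^{c|z|^{1/2}/2}\,|d\nu|<\infty. \label{fix}
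\end{equation}
The matrix measure $\nu$ is supported on the circle and the half line, and the bound is uniform in $t_0$.

Regard the right side of (\ref{fix}) as a map acting on $M$, with $\nu$ held fixed. Suppose that $M$ is holomorphic and bounded by $b$ in the disc $|t-t_0|<r_0$. Then $Y$ is holomorphic there and bounded by $Ce^{r_0|z|^{1/2}+Cr_0b}$. It is Lipschitz in $M$, with $Cr_0$ times this bound as Lipschitz constant. Choosing $b$ large and then $r_0$ small makes the map a contraction of the ball of radius $b$. The same is true for continuous functions on the real diameter. By uniqueness, the actual protocol is the restriction of the holomorphic fixed point. The radius $r_0$ does not depend on $t_0$.

\medskip\noindent{\bf Result 2.} \emph{If the final distributions decay exponentially in $|{\bf k}|$, then $M(t)$ agrees almost everywhere with a function holomorphic in a strip about the real axis. In particular, a protocol that is constant on any interval of time does not equilibrate at any temperature.}

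\section{Approximate solutions}

We turn to the converse of Result 1. Call a set of smooth positive functions $g_a(\lambda)$, $\lambda\ge0$, an \emph{admissible target} if
\begin{itemize}
\item $s_j(g)>s_j(\hat f)$ for all $j$ and all $\lambda\ge0$, and
\item $g_a^{1/2}$ and $\hat f_b/g_a$, with all their derivatives, decay exponentially in $\sqrt\lambda$.
\end{itemize}
The thermal target $g=f^{(T)}$ is admissible for every $T>T_*$, because $f^{(T)}$ is strictly increasing in $T$ and $T>\max_a\hat T_a$.

We look for a protocol with diagonal $\rho$. In that case (\ref{ccr}) and (\ref{fout}) give
\[
f_a=\frac{\xi_ag_a(1+|\rho_{aa}|^2)+|\rho_{aa}|^2}{1-|\rho_{aa}|^2},\qquad
\xi_a:=\frac{(\alpha\hat f\alpha^\dagger)_{aa}}{g_a\,(\alpha\alpha^\dagger)_{aa}} .
\]
Hence $f=g$ provided that
\begin{equation}
\rho\ \text{is diagonal},\qquad |\rho_{aa}|=R_a(\xi_a):=\Big[\frac{g_a(1-\xi_a)}{1+g_a+\xi_ag_a}\Big]^{1/2}. \label{goal}
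\end{equation}
Note that $\xi_a$ is unchanged when $\alpha$ is multiplied on the left by an invertible diagonal matrix. The strategy is to mix the fields until every $\xi_a<1$, and then to supply the missing quanta by pair creation.

Consider the mixing first. For each $\lambda$, let ${\cal V}_\lambda$ be the set of unitary $V$ with $(V\hat fV^\dagger)_{aa}<g_a$ for all $a$. The image of the map $V\mapsto{\rm diag}(V\hat fV^\dagger)$ is the convex hull of the permutations of $(\hat f_a)$ \cite{Horn}. Its fibres are connected, since the fibres of a torus moment map on a compact connected symplectic manifold are connected \cite{Atiyah} and the stabilizer of $\hat f$ is connected.

The hull contains a point $d$ with $d_a<g_a$ for all $a$. Otherwise a separating hyperplane would give a non-zero vector $e\ge0$ with $e\cdot g\le e\cdot d$ throughout the hull. But arranging $e$ in decreasing order, with $e_{N+1}=0$, and summing by parts gives
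\[
e\cdot g\ge\sum_j(e_j-e_{j+1})s_j(g)>\sum_j(e_j-e_{j+1})s_j(\hat f)=\min_d\,e\cdot d .
\]
So ${\cal V}_\lambda$ is the preimage of a non-empty convex set, under a map from a compact space with connected fibres. It is therefore connected, and being open it is path connected.

Choose $\Lambda_1$ so that $\max_a\hat f_a<\frac12\min_ag_a$ for $\lambda\ge\Lambda_1$; there every unitary matrix will do. Cover $[0,\Lambda_1]$ by finitely many intervals, on each of which one constant matrix lies in ${\cal V}_\lambda$. At a point of each overlap, join the two matrices by a path in ${\cal V}_\lambda$. The path stays in ${\cal V}_{\lambda'}$ for all nearby $\lambda'$, so it can be traversed within the overlap. This gives a continuous choice $V(\lambda)\in{\cal V}_\lambda$, which we may take in $SU(N)$.

To realize this choice, put $w=\omega_1=(\lambda+m_1^2)^{1/2}$ and use the pulses
\[
M(t)=m_1^2+2\kappa^2\,{\rm sech}^2(\kappa t)\,\Pi ,
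\]
where $\kappa>0$ and $\Pi$ is a real orthogonal projector. On the range of $\Pi$, (\ref{mode}) is solved by $e^{-iwt}(w-i\kappa\tanh\kappa t)$. Wherever the pulse is centred, it therefore has $\beta=0$ and
\[
\alpha=V_{\kappa,\Pi}:=\exp\big(-2i\arctan(\kappa/w)\,\Pi\big).
\]

We now use the Lie algebra method of ensemble control \cite{LK}. Let $\cal H$ be the uniform closure, on $[0,\Lambda_1]$, of the products of these matrices and of continuous scalar phases. It is a group, because $V_{\kappa,\Pi}V_{\kappa,1-\Pi}$ is scalar. By the Trotter and commutator formulas, the generators of its one-parameter subgroups form a closed Lie algebra. This algebra contains $i\Pi/w$, since $(V_{s/2j,\Pi})^j\to e^{-is\Pi/w}$ as $j\to\infty$.

Repeated commutators give $w^{-2j}$ times any real antisymmetric matrix, and $iw^{-2j-1}$ times any real traceless symmetric matrix, for all $j\ge1$. By Weierstrass' theorem in the variable $w^{-2}$, the algebra contains every continuous $su(N)$-valued function. A continuous map from an interval into $SU(N)$ is a finite product of exponentials of such functions, and so lies in $\cal H$. Hence there are a finite product $V$ of the matrices $V_{\kappa,\Pi}$ and an $\eta>0$ such that
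\begin{equation}
\xi^V_a:=(V\hat fV^\dagger)_{aa}/g_a\le1-\eta\qquad(\lambda\ge0). \label{eta}
\end{equation}

For the pair creation we quote two facts about the defocusing Zakharov--Shabat system.
\begin{itemize}
\item Every Schwartz function $r$ with $r(-\omega)=r(\omega)^*$ and $\sup|r|<1$ is the reflection coefficient of a real Schwartz potential $\varphi$ \cite{BC,Zhou}. By the Miura transformation it is also the coefficient $\rho$ of $\ddot u+(\omega^2+v)u=0$, where $v=-\dot\varphi-\varphi^2$.
\item The defocusing modified Korteweg--de Vries flow multiplies $r$ by $e^{i\tau\omega^3}$, keeps $\|\ddot\varphi\|_2$ bounded, and sends $\sup|\varphi|$ to zero \cite{DZ}. By interpolation it also sends $\sup|v|$ to zero.
\end{itemize}
The function $R_a(\xi^V_a)$ of $\omega_a\ge m_a$ extends to a real even Schwartz function of modulus less than 1. There is thus a real Schwartz pulse $v_a$, with $|v_a|<m_a^2/2$, whose reflection coefficient is $R_a(\xi_a^V)e^{i\tau_a\omega_a^3}$ for $\lambda\ge0$.

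These pulses are now fixed. For large $L$ we build a protocol $M_0$ from the following stages, each occupying an interval of length $2L$:
\begin{enumerate}
\item a linear interpolation from $\hat M$ to $m_1^2$, governed by a fixed smooth step function of $t/L$;
\item the pulses whose product is $V$, one to an interval;
\item a similar interpolation from $m_1^2$ to $M_\infty$;
\item the pulse $M_\infty+{\rm diag}(v_a)$, centred at a time $t_4$.
\end{enumerate}
Each pulse is multiplied by a fixed smooth cut-off on the scale $L$, equal to 1 near its centre. Then $M_0=M_{\rm step}$ for $|t|>\ell$, with $\ell=O(L)$, and $M_0$ is positive definite uniformly in $t$ and $L$.

Call a quantity \emph{negligible} if it is $O((Lw)^{-p})$ for every $p$. Each stage is diagonal in a fixed basis, so only scalar estimates are needed.

In stages 1 and 3 the WKB parameter is $1/Lw$, and adiabatic invariance holds to all orders \cite{Lenard}. So $\beta$ is negligible, and $\alpha$ is unitary up to a negligible error. In stage 1, $\alpha$ is a function of $\hat M$ and commutes with $\hat f$. In stage 3 it is diagonal.

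Cutting off a Schwartz pulse changes $\alpha$ and $\beta$ by $O(L^{-p})$, by Gronwall's inequality. With or without the cut-off, the WKB expansion gives $\beta=O(w^{-p})$ uniformly in $L$. The geometric mean of these two bounds shows that the change in $\beta$ is negligible.

Composing the stages, we find $\xi_a=\xi_a^V+O(L^{-p})$ and
\begin{equation}
\rho_0-{\rm diag}\big(\zeta_aR_a(\xi_a)\big)\ \text{ is negligible},\qquad \zeta_a:=e^{i\tau_a\omega_a^3-2i\omega_at_4}. \label{approx}
\end{equation}
The subscript 0 refers to $M_0$. Thus a protocol of duration $O(L)$ reaches the target up to a negligible error. By Result 2 that error cannot vanish.

\section{A covariant analysis}

We remove the error by adding a small term $q(t)$ to $M_0$. Beauchard, Coron and Rouchon \cite{BCR} obtained local exact control of spin ensembles in infinite time by a related use of the inverse function theorem. Here the background depends on $L$, and we must show that all constants grow at most as a power of $L$. We write $C_L$ for any such constant. In this section $F$ and $\psi$ belong to $M_0$.

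Fix $\lambda_0<0$ with $\lambda_0+m_1^2>0$ and $\lambda_0+\hat M>0$. Let ${\cal O}_j$ denote any function which, with its first two $w$-derivatives, is bounded by $C_Lw^{-j}$ for $\lambda\ge\lambda_0$.

Split $M_0$ into its slow part $M_s$ and its pulses. The total variation of the first and the integral of the modulus of the second are bounded independently of $L$. Gronwall's inequality for $|\dot u|^2+u^\dagger(\lambda+M_s)u$ then bounds the propagator of $(u,\dot u/w)$, uniformly in $L$ and $\lambda\ge\lambda_0$. By Duhamel's formula, within $[-\ell,\ell]$ this propagator is the free rotation at frequency $w$, plus ${\cal O}_1$. It follows that
\begin{equation}
\alpha_0^{\pm1}=1+{\cal O}_1,\qquad \beta_0,\ \rho_0={\cal O}_1,\qquad
F,\ \psi,\ \frac{i\dot\psi}{w}=\frac{e^{-iwt}+{\cal O}_1}{\sqrt{2w}}\quad(|t|\le\ell). \label{bg}
\end{equation}
For $t>\ell$ we have $F=E$ and $\psi=E+E^*\rho_0$. For $t<-\ell$ we have $F=\hat E\alpha_0^\dagger-\hat E^*\beta_0^T$ and $\psi=\hat E\alpha_0^{-1}$.

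Write a solution for $M_0+q$ as $Fc+F^*\tilde c$, by variation of constants. The pair $(c,\tilde c)$ is covariantly constant, $(\partial_t-{\cal A})(c,\tilde c)=0$, for the connection
\[
{\cal A}=\begin{pmatrix}-iF^\dagger qF&-iF^\dagger qF^*\\ iF^TqF&iF^TqF^*\end{pmatrix}.
\]
No assumption of slow variation is involved. Let $(A,B)$ be the first block column of the holonomy from $-\infty$ to $+\infty$. Then
\begin{equation}
\alpha=(A+B^*\rho_0)\alpha_0,\qquad \rho=(B+A^*\rho_0)(A+B^*\rho_0)^{-1}. \label{hol}
\end{equation}

We use three norms, the last two on $\lambda\ge0$:
\[
\|q\|_{\cal X}=\|(1+|t|)q\|_{L^2(dt)},\qquad
\|h\|_{\cal Y}=\|wh\|_{H^1(dw)},\qquad
\|h\|_{\cal Z}=\sup_{|I|=1}\|h\|_{H^1(I)} .
\]
Note that $\|q\|_1\le C\|q\|_{\cal X}$. The space $\cal Z$ is a Banach algebra which contains ${\cal O}_0$, and $\cal Y$ is an ideal in it.

On each of the ranges $t<-\ell$, $|t|\le\ell$ and $t>\ell$, an entry of $\cal A$ is a finite sum of terms
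\[
w^{-1}(\gamma+{\cal O}_1)\,q_{ab}(t)\,e^{i\theta(w)t}.
\]
Here $\gamma$ is constant, and the ${\cal O}_1$ term is independent of $t$ when $|t|>\ell$. The phase $\theta$ is a sum or difference of two frequencies, so it is either zero or monotonic, and $\theta'$ is bounded. In the off-diagonal blocks $\gamma=0$ unless $\theta$ is a sum, and for a sum $|\theta'|$ is also bounded below.

Apply Plancherel's theorem in the variable $\theta$ to $q$ and to $tq$, and use $w^{-1}\in L^2(dw)$ for the remaining terms. For every interval $I$ we get
\begin{equation}
|{\cal A}|\le\frac{C_L|q(t)|}{w},\qquad
\Big\|w\!\int_I\partial_w{\cal A}\,dt\Big\|_2+\Big\|w\!\int F^TqF\,dt\Big\|_2\le C_L\|q\|_{\cal X}. \label{est}
\end{equation}

The $j$th term $H_j$ of the Dyson series for the holonomy is thus bounded by $(C_L\|q\|_{\cal X}/w)^j$. In $\partial_wH_j$, integrate the differentiated factor first, between the neighbouring times. Minkowski's inequality and (\ref{est}) then give $\|w\partial_wH_j\|_2\le j(C_L\|q\|_{\cal X})^j$. The same bounds hold when the $j$ factors contain different functions $q$.

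So $H_j\in{\cal Y}$ for $j\ge2$. The first order term lies in $\cal Z$, and its off-diagonal blocks lie in $\cal Y$. Hence $A\in{\cal Z}$ and $B\in{\cal Y}$ are convergent power series in $q$, on a ball of radius $1/C_L$.

The phases of the outgoing modes are a gauge freedom, which we fix with $D={\rm diag}(A_{aa}/|A_{aa}|)$. Condition (\ref{goal}) follows from
\begin{equation}
{\cal E}(q):=D\rho D-{\rm diag}\big(\zeta_aR_a(\xi_a)\big)=0, \label{E}
\end{equation}
where $\rho$ and $\xi_a$ are computed from (\ref{hol}).

To estimate ${\cal E}(0)$, use the inequality $\|h'\|_\infty\le C(\|h\|_\infty^{1/2}\|h''\|_\infty^{1/2}+\|h\|_\infty)$ on unit intervals. The second derivative of ${\cal E}(0)$ is bounded by $C_L$, so (\ref{approx}) gives
\begin{equation}
\|{\cal E}(0)\|_{\cal Y}=O(L^{-p})\quad\text{for every }p. \label{small}
\end{equation}
Since $\|\zeta_ag_a^{1/2}\|_{\cal Y}\le C_L$, it follows that $\|\rho_0\|_{\cal Y}\le C_L$. Also $\hat f/g_a\in{\cal Z}$, and $\xi_a$ stays away from 1 by (\ref{eta}). Therefore $\cal E$ maps a ball of radius $1/C_L$ in $\cal X$ smoothly into the symmetric matrices in $\cal Y$, with first and second derivatives bounded by $C_L$.

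It remains to invert the first derivative. We use squared eigenfunctions, as in the perturbation theory of integrable equations \cite{Kaup}. Given a symmetric $h\in{\cal Y}$, extend it linearly on $[\lambda_0,0]$ so that it vanishes at $\lambda_0$, and put
\begin{equation}
q_h(t)=-\frac1\pi\frac d{dt}\int_{\lambda_0}^\infty d\mu\,\big(\psi^*h\psi^\dagger+\psi h^*\psi^T\big)(t,\mu). \label{qh}
\end{equation}
This matrix is real and symmetric. We may take $h$ smooth and compactly supported in $(\lambda_0,\infty)$, and extend by continuity once we have shown that
\begin{equation}
\|q_h\|_{\cal X}\le C_L\|h\|_{\cal Y}. \label{qbound}
\end{equation}

For $|t|\le\ell$, (\ref{bg}) shows that $q_h$ is a constant times $\int wh\,e^{2iwt}dw$, plus its conjugate, plus a term bounded by $C_L\int|h|\,dw$. Plancherel's theorem gives (\ref{qbound}) on this range.

For $|t|>\ell$, $q_h$ is a finite sum of integrals $\int\theta\,\gamma\,h_{ab}\,e^{i\theta t}dw$ and their conjugates. Either $\theta$ is a sum of two frequencies and $\gamma={\cal O}_0$, or $\theta=\omega_a-\omega_b$ and $\gamma={\cal O}_1$. Terms with $\theta=0$ have been removed by the time derivative. The weighted $L^2$ norm of such an integral is controlled by the $H^1(d\theta)$ norm of $\chi=\theta\gamma h_{ab}/\theta'$. This function vanishes at the ends of its range, and
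\[
\|\chi\|^2_{H^1(d\theta)}=\int\Big(|\theta'|\,|\chi|^2+\frac{|\partial_w\chi|^2}{|\theta'|}\Big)dw .
\]
For a sum, $|\theta'|$ is of order 1 and $\chi={\cal O}_0\,wh_{ab}$. For a difference, $|\theta'|$ is of order $w^{-2}$ and $\theta/\theta'=-\omega_a\omega_b/w$, so $\chi={\cal O}_0\,h_{ab}$. In both cases the integral is at most $C_L\|h\|_{\cal Y}^2$. This proves (\ref{qbound}).

We now compute the first order variations
\[
\delta B=i\int F^Tq_hF\,dt,\qquad \delta A=-i\int F^\dagger q_hF\,dt .
\]
Let $u,v$ solve the background equation at $\lambda$, and let $y$ solve it at $\mu$. Since $\partial_tW(u,y)=(\lambda-\mu)u^Ty$,
\begin{equation}
u^T\partial_t(yhy^T)\,v=\frac12\,\partial_t\Big[u^Tyhy^Tv+\frac{W(u,y)\,h\,W(v,y)^T}{\lambda-\mu}\Big]. \label{ident}
\end{equation}
Use this for $y=\psi^*$ with weight $h$, and for $y=\psi$ with weight $h^*$. Integrate over $\mu$, as a principal value, and then over $t$. Only boundary terms at $t\to\pm\infty$ remain, and their $\mu$-dependence consists of phases $e^{-i\theta(\mu)t}$ with smooth amplitudes.

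When $\theta'\ne0$, terms without a pole tend to zero, while
\[
{\rm PV}\!\int\frac{e^{i(\theta(\lambda)-\theta(\mu))t}}{\lambda-\mu}\,\gamma(\mu)\,d\mu\ \longrightarrow\ i\pi\,{\rm sgn}(t\theta')\,\gamma(\lambda).
\]
A pole occurs only if the frequencies cancel within each Wronskian at $\mu=\lambda$. In the past, $y$ contains frequencies of one sign only, so $\theta$ is always a sum. In the future differences also occur, and $\omega_a-\omega_b$ has slope of sign ${\rm sgn}(b-a)$.

The phase is constant only for the difference $\omega_a-\omega_a$, which appears in the diagonal entries. For $u=v=F$ these terms cancel between the two parts of the bracket in (\ref{ident}), because $\omega_a(\lambda)^2-\omega_a(\mu)^2=\lambda-\mu$. For $u=F^*$, $v=F$ we shall not need the diagonal entries.

At $\mu=\lambda$ the Wronskians are
\[
W(F,\psi^*)=i,\quad W(F,\psi)=i\rho_0,\quad W(F^*,\psi^*)=-i\rho_0^*,\quad W(F^*,\psi)=-i .
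\]
In units of $i\pi/2$, the contributions to the integral of (\ref{ident}) are
\[
\begin{array}{l|l|l}
 & \text{from }t\to+\infty & \text{from }t\to-\infty\\ \hline
u=v=F & h+\rho_0h^*\rho_0 & h-\rho_0h^*\rho_0\\
u=F^*,\ v=F,\ a\ne b & {\rm sgn}(b-a)\,(\rho_0^*h+h^*\rho_0)_{ab} & (h^*\rho_0-\rho_0^*h)_{ab}
\end{array}
\]
Restoring the factor $-1/\pi$ from (\ref{qh}), we find $\delta B=h$, while the off-diagonal part $K$ of $\delta A$ is
\[
K_{ab}=-(h^*\rho_0)_{ab}\quad(a<b),\qquad K_{ab}=(\rho_0^*h)_{ab}\quad(a>b).
\]

The matrix $\delta A$ is anti-Hermitian, so its diagonal part equals $\delta D$. That part cancels in $D\rho D$, and it does not affect $\xi_a$. By (\ref{hol}),
\[
\delta(D\rho D)=h-\rho_0h^*\rho_0+K^*\rho_0-\rho_0K,
\]
and $\delta\xi_a$ is a linear function of the off-diagonal entries of $K+h^*\rho_0$, with uniformly bounded coefficients. Thus the derivative of ${\cal E}(q_h)$ at $h=0$ is \emph{local in momentum}: it is a real-linear map ${\cal L}(\lambda)$ acting on the matrix $h(\lambda)$.

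By (\ref{approx}), replacing $\rho_0$ by its diagonal part ${\rm diag}(\rho_a)$ in these formulas changes $\cal L$ negligibly. After this replacement,
\begin{align*}
({\cal L}h)_{ab}&=(1-|\rho_b|^2)\,h_{ab}\qquad(a<b),\\
({\cal L}h)_{aa}&=h_{aa}-\rho_a^2h_{aa}^*+(\text{terms linear in the off-diagonal entries of }h).
\end{align*}
This system is triangular, and $|\rho_a|$ is bounded away from 1 uniformly in $\lambda$ and $L$. For large $L$, therefore, ${\cal L}(\lambda)^{-1}$ exists and is uniformly bounded. Its $w$-derivative is bounded by $C_L$, so it acts on $\cal Y$ with norm at most $C_L$.

Finally, consider the map
\[
h\mapsto h-{\cal L}^{-1}{\cal E}(q_h)
\]
on the ball in $\cal Y$ of radius $2\|{\cal L}^{-1}{\cal E}(0)\|_{\cal Y}$. Its Lipschitz constant is at most $C_L$ times the radius. By (\ref{small}) this tends to zero as $L\to\infty$, so for large $L$ the map is a contraction of the ball. Its fixed point solves (\ref{E}), and the protocol $M=M_0+q_h$ has $f=g$ exactly.

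The target decays exponentially, so $M$ is analytic by Result 2. The constants in that decay do not depend on $L$, and $\|M-M_{\rm step}\|_1=O(L)$. Hence (\ref{Mdot}) gives $\sup|\dot q_h|=O(L^3)$. Since $\|q_h\|_2=O(L^{-p})$ for every $p$,
\[
\sup|q_h|\le C\,\|q_h\|_2^{2/3}\,\sup|\dot q_h|^{1/3}\longrightarrow0 .
\]
So $M(t)$ is positive definite at all times when $L$ is large. It tends to $\hat M$ and $M_\infty$ at the two ends, because $q_h$ is integrable and has a bounded derivative.

\medskip\noindent{\bf Result 3.} \emph{For every admissible target $g$ there is a positive definite, real-analytic protocol with $f_a(\lambda)=g_a(\lambda)$ for all $a$ and all $\lambda\ge0$. In particular, for every $T>T_*$ there is such a protocol which equilibrates at temperature $T$.}

\section{Conclusion}

We have determined the temperatures at which free massive fields can be brought to equilibrium by a homogeneous time-dependent mass matrix. With $T_*$ given by (\ref{Tstar}), all $T>T_*$ can be reached and no $T<T_*$ can. The endpoint $T=T_*$ is not decided here. For the two reservoirs of \cite{BCK}, (\ref{two}) shows that $T_*$ is exactly the temperature of the hotter one whenever $\hat T_c/\hat T_h\le\hat m_c/m_2$.

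The negative result of \cite{BCK} extends to every coupling that starts at a finite time, however smoothly. It does not follow from linearity alone. An analytic history produces the thermal Green functions exactly, and histories of duration $L$ approach the thermal distributions faster than any power of $1/L$.

This equilibrium differs from the familiar one. The driving supplies energy and selects the temperature, and a temperature between those of the reservoirs never occurs. Our construction also varies the diagonal entries of the mass matrix. Whether the off-diagonal coupling alone is sufficient remains open, as does the massless case.

\end{document}
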